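\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem*{questintro}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
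\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}

\title{Purity and the double complex of arbitrary compact complex parallelisable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent We determine the zigzag decomposition of the double complex of forms on every compact complex parallelisable manifold $\Gamma\backslash G$, with no assumption on $G$ or $\Gamma$. This gives the Hodge, Bott--Chern and Aeppli numbers and the relative position of the two Hodge filtrations. The even zigzags have length two. The odd ones come in explicit families indexed by the Levi subgroups of the semisimple part of $G$. We deduce a necessary and sufficient condition for the de Rham cohomology to carry a pure Hodge structure. It depends only on the fundamental group, and it is equivalent to Hodge symmetry on the second page of the Fr\"olicher spectral sequence.
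\end{abstract}

\section{Introduction}
Let $X$ be a connected compact complex manifold of dimension $n$ with trivial holomorphic tangent bundle. By a theorem of Wang \cite{Wang}, we can write $X=\Gamma\backslash G$ for a cocompact lattice $\Gamma$ in a simply connected complex Lie group $G$. We study the double complex $A_X$ of complex valued forms on $X$. Like any bounded double complex, it is a direct sum of squares and zigzags, and the multiplicities of the zigzags determine all its usual additive cohomological invariants \cite{KQ,St}.\\

One calls $X$ a page-$1$-$\del\delbar$-manifold if its Fr\"olicher spectral sequence degenerates at $E_2$ and its de Rham cohomology is pure. Popovici, Stelzig and Ugarte \cite{PSU} derived this property for nilpotent $G$ from Sakane's computation of the Dolbeault cohomology \cite{Sak}. Kasuya and Stelzig \cite{KS} proved it for solvable $G$, after earlier work of Kasuya \cite{K14,K15}. For semisimple $G$ they used a theorem of Akhiezer \cite{Akh} to prove degeneration at $E_2$, and they showed that purity holds exactly when all cohomology of $\Gamma$ comes from invariant forms on the symmetric space. For general $G$ they conjectured degeneration at $E_2$. Earlier results for such $G$ concern low degrees: Winkelmann \cite{Win} studied $H^1(X,\mathcal O_X)$, and Lescure showed that $d_2$ vanishes on $E_2^{0,1}$ (see \cite[\S1]{KS}).\\

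Here we treat all $G$ and all degrees. Write $G=S\ltimes R$ with $S$ semisimple and $R$ the radical. Let $N$ be the nilradical and $K\subseteq S$ a maximal compact subgroup. Then $\Gamma_R=\Gamma\cap R$ is a lattice in $R$, and the image $\Delta$ of $\Gamma$ in $S$ is a lattice in $S$. So $X$ fibres over $\Delta\backslash S$ with fibre $X_R=\Gamma_R\backslash R$. Cohomology has coefficients in $\C$ unless stated otherwise. Our first result characterises purity.

\begin{thmintro}\label{thm: purity}
For any compact complex parallelisable manifold $X=\Gamma\backslash G$, the following are equivalent.
\begin{enumerate}
\item $X$ is a page-$1$-$\del\delbar$-manifold.
\item $\dim E_2^{p,q}(X)=\dim E_2^{q,p}(X)$ for all $p,q$.
\item $H^\bullet(\Gamma)\cong H^\bullet(\fs,\fk)\otimes H^\bullet(\Gamma_R)^\Gamma$ as graded vector spaces.
\item $H_{dR}^\bullet(X)$ is spanned by classes of closed forms $\chi\alpha$, where $\alpha$ is left-invariant and $\chi$ is a unitary character of $G$ which is trivial on $\Gamma$.
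\end{enumerate}
Whether these conditions hold depends only on the abstract group $\pi_1(X)$.
\end{thmintro}

Condition 3 is automatic for $S=1$, and for $R=1$ it is the criterion of \cite{KS}. In general it does not reduce to conditions on the fibre and the base. In Section \ref{sec: examples} we construct two quotients of $\SL_2(\C)\ltimes\C^3$ whose fibres and bases are all page-$1$-$\del\delbar$, while only one of the total spaces is.\\

We obtain Theorem \ref{thm: purity} from a computation of all zigzags, which also describes what happens when purity fails. Let $L$ be a Levi factor of a parabolic subgroup $Q\subseteq S$, chosen so that $K_L=K\cap L$ is a compact form of $L$, and put $c_L=\dim_\C S/Q$. The algebras $H^\bullet(K)$ and $H^\bullet(K_L)$ are exterior algebras on their primitive elements, and restriction gives a graded map $\rho_L:\Prim(K)\to\Prim(K_L)$. Define
\[
Z_L(t,u,v)=t^{c_L}\prod_{\ker\rho_L}\bigl(1+(tuv)^d\bigr)\prod_{\im\rho_L}\bigl(1+(tu)^d\bigr)\bigl(1+(tv)^d\bigr)\prod_{\coker\rho_L}\bigl(1+t^d\bigr),
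\]
where each product runs over the degrees $d$ of a homogeneous basis.

Let $\Xi$ be the group of unitary characters of $G$ which are trivial on $N$ and on $\Gamma_R$. For $\chi\in\Xi$ and an irreducible holomorphic $S$-module $V$, we record the multiplicities of $V$ in the Lie algebra cohomology of the radical by
\[
f_{\chi,V}(z)=\sum_a\,[H^a(\fr_{1,0};\C_\chi):V]\,z^a,\qquad f^*_{\chi,V}(z)=z^{\dim_\C R}f_{\chi,V}(z^{-1}).
\]
The restriction of $\chi^{-1}$ to $\Gamma$ descends to a character $\epsilon_\chi$ of $\Delta$. Decompose the induced representation $L^2(\Delta\backslash S,\epsilon_\chi)$ into irreducible summands $\pi$. By a theorem of Enright, every $\pi$ with $H^\bullet(\fs,\fk;\pi^\infty\otimes V\otimes\overline{V^\vee})\neq0$ is induced from a unitary character of a parabolic subgroup. We fix one such subgroup for each $\pi$, and let $m(\chi,V,L)$ be the number of these summands whose Levi factor is $L$, up to conjugacy.

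\begin{thmintro}\label{thm: main}
Let $X=\Gamma\backslash G$ be any compact complex parallelisable manifold.
\begin{enumerate}
\item The multiplicities $b_k^{p,q}=\dim\gr_F^p\gr_{\bar F}^qH^k_{dR}(X)$ of the odd zigzags of $A_X$ are given by the finite sum
\[
\sum_{k,p,q} b_k^{p,q}\,t^ku^pv^q=\sum_{\chi,V,L}m(\chi,V,L)\,f_{\chi,V}(tu)\,f^*_{\chi,V}(tv)\,Z_L(t,u,v).
\]
\item The Hodge numbers are given by
\[
\sum_{p,q} h_{\delbar}^{p,q}\,x^py^q=(1+x)^n\sum_{\chi,V,L}m(\chi,V,L)\,\dim V\cdot f^*_{\chi,V}(y)\,Z_L(y,0,1).
\]
\item All even zigzags have length two, that is, $E_2(X)=E_\infty(X)$. If $H^{a,b}(X_R)$ are the Hodge components of $H^\bullet_{dR}(X_R)$, then
\[
E_2^{p,q}(X)\cong\bigoplus_{a,b}H^{p-a}(K)\otimes H^{q-b}\bigl(\Delta;H^{a,b}(X_R)\bigr).
\]
\end{enumerate}
\end{thmintro}

Together, the three parts determine the multiplicity of every zigzag, and hence the Bott--Chern and Aeppli numbers; see \eqref{eq: lines} and \eqref{eq: BC}. Part 1 goes beyond \cite{KS} already for $G=\SL_2(\C)$, and part 3 contains the conjecture made there. A description of this kind was previously obtained for Oeljeklaus--Toma manifolds in \cite{ADOS}.

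In Section \ref{sec: radical} we reduce to a semisimple group with coefficients, using the fibrations by the nilradical and the radical as in \cite{Win}. In Section \ref{sec: semisimple} we first extend the second degeneration proof of \cite{KS} to such coefficients. We then show that the relative position of $F$ and $\bar F$ is governed by the action of the ring $H^\bullet(\fs,\fk)$ on relative Lie algebra cohomology, which can be computed from Enright's theorem. Both theorems are proved in Section \ref{sec: general}.

Our formulae express the dependence on the lattice through the automorphic multiplicities $m(\chi,V,L)$. We do not prove general non-vanishing results for these, and the following is left open.

\begin{questintro}
If all finite covers of $X$ are page-$1$-$\del\delbar$, must $G$ be solvable?
\end{questintro}

The answer is positive when $S$ has rank at most one (Remark \ref{rem: covers}).

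\section{Preliminaries}\label{sec: prelim}
\subsection{Zigzags}
We use the following facts from \cite{St}. Let $A$ be a bounded double complex with finite-dimensional $\del$- and $\delbar$-cohomology. It has two spectral sequences $E_r$ and $\bar E_r$, which converge to the total cohomology $H_{dR}(A)$ with its filtrations $F$ and $\bar F$. In a decomposition of $A$ into squares and zigzags, the zigzags of length $2r$ correspond to the differentials on the $r$-th pages. The shapes of odd zigzags are indexed by triples $(k,p,q)$, and their multiplicities are the refined Betti numbers
\[
b_k^{p,q}(A)=\dim\gr_F^p\gr^q_{\bar F}H^k_{dR}(A).
\]
The space $H^k_{dR}(A)$ is pure if and only if $b_k^{p,q}=0$ for $p+q\ne k$. A map of double complexes which is bijective on $\del$- and $\delbar$-cohomology is called an $E_1$-isomorphism. It induces a bifiltered isomorphism on $H_{dR}$ and preserves all zigzag multiplicities.

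Suppose that $A$ has a real structure and $E_2=E_\infty$. Then $b_k^{p,q}=b_k^{q,p}$ and $\dim E_2^{p,q}=\sum_jb_{p+q}^{p,j}$. The number $\ell^{p,q}$ of horizontal zigzags of length two starting in bidegree $(p,q)$ is determined by
\begin{equation}\label{eq: lines}
\ell^{p,q}+\ell^{p-1,q}=h_{\delbar}^{p,q}-\sum_jb_{p+q}^{p,j},
\end{equation}
and the vertical ones are their conjugates. Bott--Chern cohomology counts the entries of zigzags with no outgoing arrow, so
\begin{equation}\label{eq: BC}
h_{BC}^{p,q}=\ell^{p-1,q}+\ell^{q-1,p}+\sum_{i\ge p,\;j\ge q}b_{p+q}^{i,j}+\sum_{i<p,\;j<q}b_{p+q-1}^{i,j}.
\end{equation}
For $A=A_X$ the Aeppli numbers are $h_A^{p,q}=h_{BC}^{n-p,n-q}$.

\subsection{Complex Lie Groups and Lattices}
All lattices are cocompact. Since $S$ has no compact factors, $\Gamma\cap N$ and $\Gamma\cap R$ are lattices in $N$ and $R$, and the images of $\Gamma$ in $G/N$ and $G/R=S$ are lattices (\cite{Mos71}, see also \cite[Ch.~3]{Win}).

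We regard Lie algebras as real Lie algebras, and their modules are complex vector spaces. The complexification $\fg_\C=\fg_{1,0}\oplus\fg_{0,1}$ is a sum of two commuting ideals, with duals $\fg^{1,0}$ and $\fg^{0,1}$. So the Chevalley--Eilenberg complex $C^\bullet(\fg;M)$ of a $\fg$-module $M$ is the total complex of a double complex
\[
D_\fg(M)^{p,q}=\Lambda^p\fg^{1,0}\otimes\Lambda^q\fg^{0,1}\otimes M,
\]
for which
\begin{equation}\label{eq: pages}
E_1^{p,q}=\Lambda^p\fg^{1,0}\otimes H^q(\fg_{0,1};M),\qquad E_2^{p,q}=H^p\bigl(\fg_{1,0};H^q(\fg_{0,1};M)\bigr).
\end{equation}
We have $A_X=D_\fg(C^\infty(X))$, where $G$ acts by right translation.

For a unitary character $\epsilon$ of $\Gamma$, let $L^2(\Gamma\backslash G,\epsilon)$ be the space of locally square integrable functions on $G$ with $\varphi(\gamma g)=\epsilon(\gamma)\varphi(g)$. It is a unitary representation of $G$, and a Hilbert sum of irreducible ones because $\Gamma$ is cocompact. Its smooth vectors are the smooth functions in it. We denote smooth vectors by a superscript $\infty$. The next lemma is the usual argument for Matsushima's formula, cf.\ \cite[Ch.~VII]{BW}.

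\begin{lem}\label{lem: Matsushima}
Let $\cH=L^2(\Gamma\backslash G,\epsilon)$ be the orthogonal Hilbert sum of closed invariant subspaces $\cH_i$, and let $W$ be a finite-dimensional $G$-module. Then
\[
\bigoplus_iD_\fg(\cH_i^\infty\otimes W)\longrightarrow D_\fg(\cH^\infty\otimes W)
\]
is an $E_1$-isomorphism of double complexes with finite-dimensional $\del$- and $\delbar$-cohomology.
\end{lem}

\begin{proof}
The target is the complex of forms with values in a flat bundle on $X$, so it is an elliptic complex for $\delbar$. Give it the $L^2$-product defined by fixed inner products on $\Lambda\fg_\C^\vee$ and $W$. The orthogonal projection $p_i$ onto $\cH_i$ is $G$-equivariant. Hence it preserves smooth vectors and induces a self-adjoint projection commuting with $\delbar$. It therefore commutes with $\delbar^*$ and preserves the Hodge decomposition. If $\mathbb H$ is the finite-dimensional space of harmonic forms, it follows that $\mathbb H=\bigoplus_ip_i\mathbb H$ and that $p_i\mathbb H$ is the $\delbar$-cohomology of the $i$-th summand. The same applies to $\del$.
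\end{proof}

We also use Matsushima's formula itself \cite[Ch.~VII]{BW}. If $L^2(\Delta\backslash S,\epsilon)$ is the Hilbert sum of the irreducible representations $\pi$, then
\begin{equation}\label{eq: Matsushima}
H^\bullet(\Delta;\epsilon\otimes W)\cong\bigoplus_\pi H^\bullet(\fs,\fk;\pi^\infty\otimes W)
\end{equation}
for every finite-dimensional $S$-module $W$.

\section{The Solvable Radical}\label{sec: radical}
Since $[\fg,\fr]\subseteq\fn$, we have $G/N=S\times R/N$ with $R/N$ central. The compact torus $R/N\Gamma_R$ has character group $\Xi$, and it acts on $\Gamma N\backslash G$. We get a $G$-invariant orthogonal decomposition
\begin{equation}\label{eq: Fourier}
L^2(X)=\cH_0\oplus\widehat{\bigoplus_{\chi\in\Xi}}\,\cH_\chi .
\end{equation}
Here $\cH_0$ is the orthogonal complement of the $N$-invariant functions, and $\cH_\chi$ consists of the functions with $\varphi(gr)=\chi(r)\varphi(g)$ for $r\in R$.

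Write $\gamma\in\Gamma$ as $\delta r$ with $\delta\in\Delta$ and $r\in R$. For $\varphi\in\cH_\chi$ and $s\in S$ we have $\varphi(s)=\varphi(\delta s\cdot s^{-1}rs)=\chi(\gamma)\varphi(\delta s)$. Restriction to $S$ thus identifies
\[
\cH_\chi\cong L^2(\Delta\backslash S,\epsilon_\chi),\qquad \epsilon_\chi(\delta)=\chi(\gamma)^{-1}.
\]

\begin{lem}\label{lem: nilradical}
The $\del$- and $\delbar$-cohomology of $D_\fg(\cH_0^\infty)$ vanish.
\end{lem}

\begin{proof}
The fibres of $X\to\Gamma N\backslash G$ are the complex parallelisable nilmanifolds $g^{-1}(\Gamma\cap N)g\backslash N$, and $C^\bullet(\fn_{0,1};C^\infty(X))$ is the $\delbar$-complex along the fibres. The space $\cH_0^\infty$ consists of the smooth functions with mean zero on every fibre.

Use the fibre metrics given by a Hermitian product on $\fn$. The fibrewise operators $\delbar$ and $\delbar^*$ commute with averaging over the fibre. By Sakane's theorem \cite{Sak}, invariant forms compute the Dolbeault cohomology of each fibre. So the harmonic forms on each fibre are invariant, and the dimension of the space they form does not depend on the fibre. The fibrewise Green operator $\mathcal G$ therefore preserves smoothness on $X$ \cite{KoSp}, and $\delbar^*\mathcal G$ is a contraction of $C^\bullet(\fn_{0,1};\cH_0^\infty)$.

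The Hochschild--Serre spectral sequence of the ideal $\fn_{0,1}$ now gives $H^\bullet(\fg_{0,1};\cH_0^\infty)=0$. We conclude by \eqref{eq: pages} and complex conjugation.
\end{proof}

For $\chi\in\Xi$ consider the finite-dimensional $S$-modules
\[
H_\chi^{a,b}=H^a(\fr_{1,0};\C_\chi)\otimes H^b(\fr_{0,1};\C_\chi).
\]
The first factor is holomorphic. The second is the complex conjugate of $H^b(\fr_{1,0};\C_{\chi^{-1}})$. As $R$ has a lattice, $\fr$ is unimodular, and Poincar\'e duality for $\fr_{1,0}$ gives
\begin{equation}\label{eq: dual}
\sum_b\,[H^b(\fr_{0,1};\C_\chi):\overline{V^\vee}]\,z^b=f^*_{\chi,V}(z).
\end{equation}
We write $[a,b]$ for the shift which raises bidegrees by $(a,b)$.

\begin{prop}\label{prop: splitting}
Let $M$ be a $\fg$-module on which $\fr$ acts through the differential of $\chi\in\Xi$. Then
\[
D_\fg(M)\cong D'\oplus\bigoplus_{a,b}D_\fs(M\otimes H_\chi^{a,b})[a,b],
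\]
where $E_2(D')=\bar E_2(D')=0$. Moreover,
\[
H^q(\fg_{0,1};M)\cong\bigoplus_bH^{q-b}\bigl(\fs_{0,1};M\otimes H^b(\fr_{0,1};\C_\chi)\bigr).
\]
\end{prop}

\begin{proof}
Let $(B^+,d^+)=C^\bullet(\fr_{1,0};\C_\chi)$ and $(B^-,d^-)=C^\bullet(\fr_{0,1};\C_\chi)$. Since $d\chi$ vanishes on $[\fs,\fr]$, these are complexes of finite-dimensional $\fs$-modules. Because $\fg=\fs\ltimes\fr$, we have
\[
D_\fg(M)=\Lambda\fs^{1,0}\otimes\Lambda\fs^{0,1}\otimes M\otimes B^+\otimes B^-,\qquad\del=\del_\fs+d^+,\quad\delbar=\delbar_\fs+d^-,
\]
with the usual Koszul signs. Here $\del_\fs,\delbar_\fs$ are the differentials for the $\fs$-module $M\otimes B^+\otimes B^-$.

By Weyl's theorem, $B^\pm$ is the direct sum, as a complex of $\fs$-modules, of its cohomology and of two-term complexes $W\xrightarrow{\mathrm{id}}W$. This decomposes $D_\fg(M)$. A summand involving a two-term complex from $B^+$ is the tensor product of a double complex with a horizontal zigzag $\C\to\C$. Its $\del$-cohomology vanishes. Its page $(E_1,d_1)$ is the cone of an identity map, so $E_2=0$ as well. The symmetric statement holds for $B^-$. We let $D'$ be the sum of all these summands. The last formula follows from the splitting of $B^-$ in the same way.
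\end{proof}

The group $\Gamma$ acts holomorphically on $X_R$ by conjugation. This induces the usual action of $\Delta$ on $H^\bullet_{dR}(X_R)=H^\bullet(\Gamma_R)$.

\begin{cor}\label{cor: fibre}
The de Rham cohomology of $X_R$ is pure, and there is an isomorphism of $\Delta$-modules
$H^{a,b}(X_R)\cong\bigoplus_{\chi\in\Xi}\epsilon_\chi\otimes H_\chi^{a,b}$.
\end{cor}

\begin{proof}
Apply Lemmas \ref{lem: Matsushima} and \ref{lem: nilradical} to $R$, whose nilradical is $N$. They show that the forms $\chi\alpha$ with $\alpha$ left-invariant give an $E_1$-isomorphism $\bigoplus_\chi D_\fr(\C_\chi)\to A_{X_R}$. Since $D_\fr(\C_\chi)=B^+\otimes B^-$, we obtain purity (which is due to \cite{KS}) and the isomorphism of vector spaces.

An element $\gamma=\delta r$ sends $\chi\alpha$ to $\chi\Ad^*(\delta)\Ad^*(r)\alpha$. By Cartan's formula, $\chi(r)\Ad^*(r)$ acts trivially on $H^\bullet(\fr;\C_\chi)$. So $\gamma$ acts on $H_\chi^{a,b}$ by $\chi(\gamma)^{-1}\Ad^*(\delta)$.
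\end{proof}

\section{Semisimple Case with Coefficients}\label{sec: semisimple}
In this section we fix a unitary character $\epsilon$ of $\Delta$, an irreducible summand $\pi$ of $L^2(\Delta\backslash S,\epsilon)$, and an irreducible finite-dimensional $S$-module $W$. Thus $W=V\otimes\overline{V'}$ with $V,V'$ irreducible and holomorphic. We put $M=\pi^\infty\otimes W$ and $D=D_\fs(M)$.

The projections of $\fk_\C$ to $\fs_{1,0}$ and $\fs_{0,1}$ are isomorphisms. They identify the pair $(\fs_\C,\fk_\C)$ with the complexified Lie algebras of $K\times K$ and of its diagonal. Therefore
\[
H^\bullet(\fs_{1,0})\cong H^\bullet(\fs_{0,1})\cong H^\bullet(K),\qquad H^\bullet(\fs,\fk)\cong H^\bullet\bigl((K\times K)/K\bigr)\cong H^\bullet(K).
\]
Here $H^\bullet(\fs,\fk)\to H^\bullet(\fs_\C)$ is the pullback along $K\times K\to K$, $(a,b)\mapsto ab^{-1}$. For $x\in\Prim(K)$, let $x'\in H^\bullet(\fs_{1,0})$, $x''\in H^\bullet(\fs_{0,1})$ and $y\in H^\bullet(\fs,\fk)$ be the corresponding classes. Since $x$ is primitive,
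\begin{equation}\label{eq: primitive}
y=x'-x''\quad\text{in }H^\bullet(\fs_\C).
\end{equation}
The identifications are natural in $K$. In particular, the restriction $H^\bullet(\fs,\fk)\to H^\bullet(\fl,\fk_L)$ corresponds to the restriction $H^\bullet(K)\to H^\bullet(K_L)$.

We first describe each of the two filtrations separately. The comparison with $K$-invariants in the proof is taken from \cite[\S4]{KS}.

\begin{prop}\label{prop: one filtration}
\begin{enumerate}
\item $H^q(\fs_{0,1};M)$ is a finite-dimensional holomorphic $S$-module whose space of invariants is $H^q(\fs,\fk;M)$.
\item We have $E_\infty^{p,q}(D)=E_2^{p,q}(D)=H^p(\fs_{1,0})\otimes H^q(\fs,\fk;M)$. The product
\[
H^\bullet(\fs_{1,0})\otimes H^\bullet(\fs,\fk;M)\longrightarrow H_{dR}^\bullet(D)
\]
is an isomorphism, and it maps $H^{\ge p}(\fs_{1,0})\otimes H^\bullet(\fs,\fk;M)$ onto $F^p$.
\end{enumerate}
The symmetric statements hold for $\bar E_r$ and $\bar F$, with $\fs_{1,0}$ and $\fs_{0,1}$ exchanged.
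\end{prop}

\begin{proof}
The group $S$ acts smoothly on the complex of Fr\'echet spaces $C^\bullet(\fs_{0,1};M)$. The cohomology is finite-dimensional by Lemma \ref{lem: Matsushima}, hence Hausdorff, so it is a smooth $S$-module. It is holomorphic because $\fs_{0,1}$ acts trivially on it. In particular its $S$-invariants and $K$-invariants agree. As $\fs_\C=\fk_\C\oplus\fs_{0,1}$, restriction of cochains to $\fs_{0,1}$ is an isomorphism of complexes
\[
C^\bullet(\fs,\fk;M)\cong C^\bullet(\fs_{0,1};M)^K.
\]
Averaging over $K$ proves the first assertion.

The invariant forms $I=(\Lambda\fs^{1,0})^S$ are closed and map isomorphically to $H^\bullet(\fs_{1,0})$. The wedge product
\[
I\otimes C^\bullet(\fs,\fk;M)\longrightarrow\operatorname{Tot}D
\]
is a map of filtered complexes if we filter the source by the degree in $I$. The spectral sequence of the source degenerates at $E_1$. On $E_1$ the map is the inclusion
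\[
I^p\otimes H^q(\fs_{0,1};M)^S\subseteq\Lambda^p\fs^{1,0}\otimes H^q(\fs_{0,1};M).
\]
A non-trivial simple finite-dimensional module over $\fs_{1,0}$ has no cohomology. By \eqref{eq: pages}, the map is therefore an isomorphism on $E_2$. It is then an isomorphism on all later pages and a filtered isomorphism on cohomology.
\end{proof}

To compare the two filtrations by means of \eqref{eq: primitive}, we need to know how the classes $y$ act. We use the following classification.

\begin{thm}[Enright \cite{En}, see also \cite{NP}]\label{thm: Enright}
Let $\pi$ be an irreducible unitary representation of a connected complex semisimple Lie group $S$ such that $H^\bullet(\fs,\fk;\pi^\infty\otimes W)\neq0$ for some finite-dimensional $S$-module $W$. Then $\pi$ is unitarily induced from a unitary character of a parabolic subgroup of $S$.
\end{thm}

The additive part of the next proposition is well known \cite{En,VZ}. We follow the standard computation for induced representations \cite[Ch.~III]{BW} and keep track of products.

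\begin{prop}\label{prop: module}
Suppose that $H^\bullet(\fs,\fk;M)\neq0$, and let $Q=LU$ be a parabolic subgroup as in Theorem \ref{thm: Enright}. Then $V'\cong V^\vee$, and
\[
H^\bullet(\fs,\fk;M)\cong H^{\bullet-c_L}(K_L)
\]
as modules over $H^\bullet(\fs,\fk)=H^\bullet(K)$, which acts on the right-hand side by restriction.
\end{prop}

\begin{proof}
By Wigner's lemma \cite[I.4]{BW}, $\pi$ has the infinitesimal character of $W^\vee$. Since $\bar\pi\cong\pi^\vee$, the irreducible modules $\overline{W^\vee}$ and $W$ have the same infinitesimal character. So they are isomorphic, which means $V'\cong V^\vee$.

The space $\pi^\infty$ consists of the smooth functions on $S$ with $\varphi(qs)=\xi(q)\varphi(s)$, for a character $\xi$ of $Q/U$ which includes the modular factor. We have $S=QK$, $Q\cap K=K_L$ and $\fq/\fk_L=\fs/\fk$. By Frobenius reciprocity, restriction to $\fq$ and evaluation at $1$ give an isomorphism of complexes
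\[
C^\bullet(\fs,\fk;M)\cong C^\bullet(\fq,\fk_L;\xi\otimes W).
\]
It is linear over the restriction map $C^\bullet(\fs,\fk)\to C^\bullet(\fq,\fk_L)$.

The right-hand side is the total complex of $C^\bullet(\fl,\fk_L;C^\bullet(\fu;\xi\otimes W))$. The inner complex consists of finite-dimensional semisimple $\fl$-modules. So it is the direct sum of its cohomology and an equivariantly contractible complex. By Wigner's lemma, non-trivial simple finite-dimensional modules have no $(\fl,\fk_L)$-cohomology. Hence
\begin{equation}\label{eq: Shapiro}
H^\bullet(\fq,\fk_L;\xi\otimes W)\cong H^\bullet(\fl,\fk_L)\otimes H^\bullet(\fu;\xi\otimes W)^{\fl}
\end{equation}
as modules over $H^\bullet(\fl,\fk_L)$, which acts by inflation along $\fq\to\fl$.

Some central element of $\fl$ has only positive eigenvalues on $\fu$, so $H^\bullet(\fu)^\fl=\C$. The same computation with trivial coefficients thus shows that inflation $H^\bullet(\fl,\fk_L)\to H^\bullet(\fq,\fk_L)$ is bijective. Its inverse is restriction. It follows that $H^\bullet(\fs,\fk)$ acts on \eqref{eq: Shapiro} through restriction to $H^\bullet(\fl,\fk_L)=H^\bullet(K_L)$.

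By Kostant's theorem \cite{Kos}, $H^\bullet(\fu;W)$ is a multiplicity-free $\fl_\C$-module. So the last factor in \eqref{eq: Shapiro} is one-dimensional, say of degree $c$. Because $\pi$ is unitary and the cohomology is non-zero, \cite[II.3.1]{BW} gives
\[
H^j(\fs,\fk;M)=\operatorname{Hom}_K(\Lambda^j(\fs/\fk),M)\quad\text{for all }j.
\]
The dimension of this space is invariant under $j\mapsto\dim K-j$. Comparing the lowest and highest degrees in \eqref{eq: Shapiro}, we get $2c+\dim K_L=\dim K$. Thus $c=c_L$.
\end{proof}

\begin{thm}\label{thm: two filtrations}
In the situation of Proposition \ref{prop: module},
\[
\sum_{k,p,q}b_k^{p,q}(D)\,t^ku^pv^q=Z_L(t,u,v).
\]
\end{thm}

\begin{proof}
We construct a basis of $H_{dR}(D)$ adapted to both filtrations. Choose a homogeneous basis $x_1,\dots,x_r$ of $\Prim(K)$ such that $x_1,\dots,x_s$ span $\ker\rho_L$. For a set $J$ of indices we write $x'_J$, $x''_J$, $y_J$ for the corresponding products, and $d_J$ for their common degree.

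Complete $\rho_L(x_{s+1}),\dots,\rho_L(x_r)$ to a homogeneous basis of $\Prim(K_L)$. Under Proposition \ref{prop: module}, the monomials in the added vectors correspond to classes $w_\mu\in H^\bullet(\fs,\fk;M)$ with
\[
\sum_\mu t^{\deg w_\mu}=t^{c_L}\prod_{\coker\rho_L}(1+t^d).
\]
The classes $y_Cw_\mu$ with $C\subseteq\{s+1,\dots,r\}$ form a basis of $H^\bullet(\fs,\fk;M)$, and $y_1,\dots,y_s$ annihilate this space. By Proposition \ref{prop: one filtration} they annihilate all of $H_{dR}(D)$. So by \eqref{eq: primitive}, the classes $x_i'$ and $x_i''$ act in the same way on $H_{dR}(D)$ for $i\le s$.

For $A\subseteq\{1,\dots,s\}$ and $B,C\subseteq\{s+1,\dots,r\}$ put
\[
e_{A,B,C,\mu}=x'_A\,x'_B\,x''_C\,w_\mu=x''_A\,x'_B\,x''_C\,w_\mu .
\]
Let $p=d_A+d_B$. Substituting $x''_j=x'_j-y_j$ in the first expression gives
\[
e_{A,B,C,\mu}\equiv\pm\,x'_A\,x'_B\,y_C\,w_\mu\pmod{F^{p+1}}.
\]
By Proposition \ref{prop: one filtration}, the right-hand sides with $d_A+d_B=p$ lie in $F^p$ and form a basis of $\gr_F^p$. Hence the $e_{A,B,C,\mu}$ form a basis of $H_{dR}(D)$, and $F^p$ is spanned by those with $d_A+d_B\geq p$.

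In the same way, substituting $x'_j=x''_j+y_j$ in the second expression shows that $\bar F^q$ is spanned by those with $d_A+d_C\geq q$. So $e_{A,B,C,\mu}$ contributes the monomial $(tuv)^{d_A}(tu)^{d_B}(tv)^{d_C}t^{\deg w_\mu}$. The sum of these monomials is $Z_L$.
\end{proof}

We note two specialisations. If $P_K$ and $P_{K_L}$ denote Poincar\'e polynomials, then
\begin{equation}\label{eq: specialise}
Z_L(t,0,1)=t^{c_L}P_{K_L}(t),\qquad Z_L(t,1,1)=P_K(t)\,t^{c_L}P_{K_L}(t).
\end{equation}

\section{General Case}\label{sec: general}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Decompose each $\cH_\chi\cong L^2(\Delta\backslash S,\epsilon_\chi)$ in \eqref{eq: Fourier} into irreducible representations $\pi$ of $S$. They are $G$-invariant, since $R$ acts on $\cH_\chi$ by scalars. By Lemmas \ref{lem: Matsushima} and \ref{lem: nilradical}, the inclusion
\begin{equation}\label{eq: model}
\bigoplus_{\chi\in\Xi}\ \bigoplus_{\pi\subseteq\cH_\chi}D_\fg(\pi^\infty)\longrightarrow A_X
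\end{equation}
is an $E_1$-isomorphism, and only finitely many summands have cohomology. By Proposition \ref{prop: splitting}, the source is the direct sum of a complex with vanishing second pages and of the complexes
\begin{equation}\label{eq: pieces}
D_\fs(\pi^\infty\otimes H_\chi^{a,b})[a,b].
\end{equation}

Decompose $H_\chi^{a,b}$ into irreducible modules. Proposition \ref{prop: one filtration} gives $E_2(X)=E_\infty(X)$ and
\[
E_2^{p,q}(X)\cong\bigoplus_{a,b}H^{p-a}(K)\otimes\bigoplus_{\chi,\pi}H^{q-b}(\fs,\fk;\pi^\infty\otimes H_\chi^{a,b}).
\]
Part 3 now follows from \eqref{eq: Matsushima} and Corollary \ref{cor: fibre}.

By Propositions \ref{prop: one filtration} and \ref{prop: module}, only the constituents $V\otimes\overline{V^\vee}$ of $H_\chi^{a,b}$ can contribute to the de Rham cohomology of \eqref{eq: pieces}. By \eqref{eq: dual}, the multiplicity of such a constituent is the coefficient of $x^ay^b$ in $f_{\chi,V}(x)f^*_{\chi,V}(y)$. The shift $[a,b]$ multiplies the generating function of the refined Betti numbers by $(tu)^a(tv)^b$. Part 1 therefore follows from Theorem \ref{thm: two filtrations}.

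For part 2, consider the holomorphic $S$-module $H^j(\fs_{0,1};\pi^\infty\otimes\overline{V^\vee})$. Tensoring with an irreducible holomorphic module $V_1$ commutes with $\fs_{0,1}$-cohomology. So by Proposition \ref{prop: one filtration}, the multiplicity of $V_1^\vee$ in this module is $\dim H^j(\fs,\fk;\pi^\infty\otimes V_1\otimes\overline{V^\vee})$. This vanishes unless $V_1\cong V$. Hence
\[
\dim H^j(\fs_{0,1};\pi^\infty\otimes\overline{V^\vee})=\dim V\cdot\dim H^j(\fs,\fk;\pi^\infty\otimes V\otimes\overline{V^\vee}).
\]
If the right-hand side is not always zero, its generating function is $\dim V\cdot Z_L(y,0,1)$, by Proposition \ref{prop: module} and \eqref{eq: specialise}. Insert this and \eqref{eq: dual} into the last formula of Proposition \ref{prop: splitting}, and sum over \eqref{eq: model}. This gives the numbers $h_{\delbar}^{0,q}$, and $h_{\delbar}^{p,q}=\binom np h_{\delbar}^{0,q}$ by \eqref{eq: pages}.
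\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: purity}]
We show that each of the four conditions is equivalent to
\begin{itemize}
\item[$(*)$] all non-zero terms in part 1 of Theorem \ref{thm: main} have $L=S$.
\end{itemize}
Note that $L=S$ if and only if $\pi$ is trivial, and that $c_L>0$ otherwise.

\emph{Conditions 1 and 2.} Since $Z_S=P_K(tu)P_K(tv)$, condition $(*)$ implies purity, and hence condition 1. Condition 1 implies condition 2 by complex conjugation. Suppose that $(*)$ fails, and let $k$ be the lowest power of $t$ which occurs in a term with $L\neq S$. The only monomial of lowest $t$-degree in $Z_L$ is $t^{c_L}$. So every monomial $t^ku^pv^q$ in such a term has $k-p-q=c_L>0$. Those in the terms with $L=S$ have $k-p-q=0$. Using $b_k^{p,q}=b_k^{q,p}$, we find
\[
\sum_p(k-2p)\dim E_2^{p,k-p}=\sum_{p,q}(k-2p)\,b_k^{p,q}=\sum_{p,q}(k-p-q)\,b_k^{p,q}>0.
\]
Condition 2 would make the left-hand side zero, so it fails.

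\emph{Condition 3.} Consider the homotopy fibration $G\to X\to B\Gamma$. The forms in $(\Lambda\fs^{1,0})^S$ pull back to closed forms on $X$, and they restrict isomorphically onto $H^\bullet(G)=H^\bullet(K)$. By the Leray--Hirsch theorem, $P_X=P_KP_\Gamma$. Theorem \ref{thm: main} and \eqref{eq: specialise} then give
\begin{equation}\label{eq: Gamma}
P_\Gamma(t)=\sum_{\chi,V,L}m(\chi,V,L)\,f_{\chi,V}(t)\,f^*_{\chi,V}(t)\,t^{c_L}P_{K_L}(t).
\end{equation}
On the other hand, Corollary \ref{cor: fibre} and \eqref{eq: Matsushima} give
\[
H^\bullet(\Gamma_R)^\Gamma\cong\bigoplus_{\chi,\pi}H^0(\fs,\fk;\pi^\infty\otimes H_\chi^{\bullet,\bullet}).
\]
Only $L=S$ contributes to $H^0$, by Proposition \ref{prop: module}. So the Poincar\'e polynomial of $H^\bullet(\Gamma_R)^\Gamma$ is $\sum_{\chi,V}m(\chi,V,S)f_{\chi,V}f^*_{\chi,V}$. The terms of \eqref{eq: Gamma} with $L=S$ thus add up to the Poincar\'e polynomial of $H^\bullet(\fs,\fk)\otimes H^\bullet(\Gamma_R)^\Gamma$. All terms have non-negative coefficients, so condition 3 is equivalent to $(*)$.

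\emph{Condition 4.} A unitary character $\chi$ of $G$ which is trivial on $\Gamma$ spans a subrepresentation of $L^2(X)$. If $\chi$ is non-trivial on $N$, this lies in $\cH_0$ and contributes no cohomology. The remaining such characters span exactly the summands $\pi$ in \eqref{eq: model} on which $S$ acts trivially. So the classes in condition 4 span the part of $H_{dR}^\bullet(X)$ counted by the terms with $L=S$. Hence condition 4 is equivalent to $(*)$.

Finally we show that condition 3 depends only on the group $\Gamma=\pi_1(X)$. By the Borel density theorem, every solvable normal subgroup of $\Delta$ lies in the finite centre $Z(S)$. So $\Gamma$ has a largest solvable normal subgroup $\Gamma'$, and $\Gamma_R$ has finite index in it. Thus $H^\bullet(\Gamma_R)^\Gamma=H^\bullet(\Gamma')^\Gamma$. The quotient $\Gamma/\Gamma'$ is a lattice in $S/Z(S)$. By Mostow rigidity \cite{Mos73} it determines the real Lie algebra $\fs$, and hence $H^\bullet(\fs,\fk)$.
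\end{proof}

Since $Z_L$ is divisible by $t^{c_L}$, we also obtain a range in which purity holds for all radicals and all lattices.

\begin{cor}
If $k<\dim_\C S/Q$ for every proper parabolic subgroup $Q\subset S$, then $H^k_{dR}(X)$ carries a pure Hodge structure.
\end{cor}

\subsection{Examples}\label{sec: examples}
Let $S=\SL_m(\C)$, and let $L$ be block diagonal with blocks of sizes $m_1\ge\dots\ge m_r$. The primitive class of degree $2i-1$ restricts non-trivially to $K_L$ exactly when $i\le m_1$. So $c_L=\sum_{i<j}m_im_j$ and
\begin{multline*}
Z_L=t^{c_L}\prod_{i=m_1+1}^{m}\bigl(1+(tuv)^{2i-1}\bigr)\prod_{i=2}^{m_1}\bigl(1+(tu)^{2i-1}\bigr)\bigl(1+(tv)^{2i-1}\bigr)\\
\times\prod_{j=2}^r\prod_{i=1}^{m_j}\bigl(1+t^{2i-1}\bigr).
\end{multline*}
For $S=\SL_2(\C)$ the only proper Levi subgroup is the torus $T$, and
\[
Z_T=t(1+t)(1+t^3u^3v^3),\qquad m(\chi,V,T)=\dim H^1(\Delta;\epsilon_\chi\otimes V\otimes\overline{V^\vee}).
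\]
If $G=\SL_2(\C)$ and $b=b_1(\Gamma)$, then \eqref{eq: BC} gives for instance $h_{BC}^{1,1}=b$, $h_{BC}^{2,1}=4b$ and $h_{BC}^{2,2}=7b$.

The next example shows that the action of $S$ on the radical matters.

\begin{prop}
Let $G=\SL_2(\C)\ltimes\C^3$, with the adjoint action on $\C^3$. There are lattices $\Gamma_1\subset\Gamma_2\subset G$, of index two, such that both $X_i=\Gamma_i\backslash G$ are torus bundles over page-$1$-$\del\delbar$-manifolds, $X_2$ is page-$1$-$\del\delbar$, and $H^3_{dR}(X_1)$ is not pure.
\end{prop}

\begin{proof}
Equip $\Z^4$ with the form of signature $(3,1)$ with Gram matrix
\[
\begin{pmatrix}2&-1&0&-2\\-1&2&-2&0\\0&-2&4&-2\\-2&0&-2&4\end{pmatrix}.
\]
The reflections $s_1,\dots,s_4$ in the basis vectors preserve $\Z^4$. They generate the Coxeter group $\Omega$ of a compact hyperbolic tetrahedron, whose diagram is a square with labels $3,4,3,4$. Let $\Omega^+$ be its rotation subgroup. The permutation $\sigma=(12)(34)$ of the basis is an orientation preserving symmetry of the tetrahedron. Let $\Delta_1\subset\Delta_2$ be the preimages of $\Omega^+$ and $\Omega^+\rtimes\langle\sigma\rangle$ under $\SL_2(\C)\to\operatorname{SO}^+(3,1)$. They preserve the lattice $\Lambda^2\Z^4$ in $\Lambda^2\R^{3,1}\cong\mathfrak{sl}_2(\C)$. Put $\Gamma_i=\Delta_i\ltimes\Lambda^2\Z^4$.

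Both groups $\Delta_i$ are generated by torsion elements. So $b_1(\Delta_i)=0$, and the bases $\Delta_i\backslash\SL_2(\C)$ are page-$1$-$\del\delbar$. We have $\Xi=\{1\}$, $f_{1,\C}=1+z^3$ and $f_{1,\Ad}=z+z^2$, and no other $V$ occurs. By Theorem \ref{thm: main}, the refined Betti numbers of $X_i$ have the generating function
\[
(1+t^3u^3)^2(1+t^3v^3)^2+\mu_i\,(tu+t^2u^2)(tv+t^2v^2)\,Z_T.
\]
Here $\mu_i=\dim H^1(\Delta_i;W)$, and $W=\Ad\otimes\overline{\Ad}$ is the nine-dimensional trace-free part of $\operatorname{Sym}^2\C^4$. The second summand contains $\mu_it^3uv$, so it suffices to show $\mu_1=1$ and $\mu_2=0$.

For $J\subsetneq\{1,2,3,4\}$ let $\Omega_J$ be the finite group generated by the $s_j$ with $j\in J$. Counting invariant quadratic forms, we find that $W^{\Omega_J}$ has dimension $6$ if $|J|=1$, dimension $4$ for the commuting pairs $\{1,3\}$ and $\{2,4\}$, dimension $3$ for the other four pairs, and dimension $1$ if $|J|=3$. Summing over the cells of the tetrahedron, we see that $H^\bullet(\Omega;W)$ has Euler characteristic $4-20+24-9=-1$. By Borel density $W^{\Omega^+}=0$, so $H^0(\Omega;W)=0$, and $H^3(\Omega;W)=0$ by duality.

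A $1$-cocycle of $\Omega$ is given by four vectors, the $j$-th in the three-dimensional $(-1)$-eigenspace of $s_j$, such that each pair defines a cocycle of $\Omega_{\{i,j\}}$. The cocycles of this finite group form a space isomorphic to $W/W^{\Omega_{\{i,j\}}}$. For the non-commuting pairs this has dimension $6$, so there is no condition. Thus
\[
Z^1(\Omega;W)\cong W/W^{\Omega_{\{1,3\}}}\oplus W/W^{\Omega_{\{2,4\}}}
\]
has dimension $10$, and the coboundaries form a copy of $W$. Hence $\dim H^1(\Omega;W)=1$, as one expects from Vinberg's projective deformations of reflection groups \cite{Vin}. The Euler characteristic now forces $H^2(\Omega;W)=0$, and so $H^1(\Omega;W\otimes\det)=0$ by duality. Therefore $H^1(\Omega^+;W)=H^1(\Omega;W)$ and $\mu_1=1$.

The involution $\sigma$ exchanges the two summands of $Z^1(\Omega;W)$, so it has trace $0$ there. Its trace on $W$ is $1$. It thus acts on $H^1(\Omega^+;W)$ by $-1$, and $\mu_2=0$.
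\end{proof}

\begin{rem}\label{rem: covers}
We always have $f_{1,\C}(0)=1$. So by $(*)$, if $X$ is page-$1$-$\del\delbar$, then so is $\Delta\backslash S$. This reduces the question in the introduction to semisimple groups. If $S=\SL_2(\C)$, then some finite index subgroup of $\Delta$ has positive first Betti number by Agol's theorem \cite{Agol}. The corresponding finite cover of $X$ is not page-$1$-$\del\delbar$, whatever the radical is.
\end{rem}

\end{document}
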